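\documentclass[preprintnumbers, floatfix, letterpaper, nofootinbib, onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{On the Hookean Law, Matter Fields, and the Coldest Rotating Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kerr black hole is colder than a Schwarzschild black hole of the same mass. The difference can be read as a spring constant, and the associated ``Hookean force'' $F$ never exceeds $1/4$. This law has so far been obtained by evaluating $F$ on explicit vacuum solutions with a single spin, and it was not expected to survive the addition of matter. I will show that in four dimensions it holds for every asymptotically flat, stationary, axisymmetric black hole that admits Weyl coordinates and whose matter obeys the dominant energy condition. This covers Einstein-Maxwell-scalar theories without a potential, with any number of fields and arbitrary coupling functions. The law follows from a sharp inequality between mass, entropy and temperature, $T\geqslant 1/(4\pi M)-M/(2S)$, which is saturated by the Kerr family and by nothing else. It involves neither angular momentum nor charge, it strengthens the Penrose inequality, and it implies that an extremal black hole has at most half the entropy of a Schwarzschild black hole of equal mass. The proof rests on an exact mass formula with a nonnegative integrand. I will also find the exact maximum of $F$ for Myers-Perry black holes with any number of spins in any dimension, and show that a second spin always allows it to exceed $1/4$.
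\end{abstract}

\maketitle

\section{Introduction: The Hookean Law, Matter Fields, and Cold Black Holes}\label{1}

A Schwarzschild black hole has only one parameter, so its mass $M$ fixes both its entropy $S=A/4$ and its temperature $T=\kappa/2\pi$. Here $A$ is the horizon area, $\kappa$ is the surface gravity, and $G=c=\hbar=k_B=1$. Spinning the black hole up at fixed mass has two effects: (1) the entropy goes down, and (2) the temperature goes down. It is natural to wonder whether the second effect can be had without the first. Could a cleverly chosen matter field bring a black hole to zero temperature while leaving most of its entropy intact?

Effect (1) is an instance of the Penrose inequality $A\leqslant 16\pi M^2$ \cite{penrose,HI,bray}. Effect (2) was given a mechanical reading by Good and Ong \cite{GO}, who wrote the surface gravity of the Kerr solution as $\kappa=1/(4M)-k$ and noticed that $k=M\Omega_+^2$, with $\Omega_+$ the angular velocity of the horizon. This has the form of a spring constant. With the horizon radius $r_+$ as the displacement $x$, the ``Hookean force'' $F=kx$ satisfies
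\begin{equation}\label{hooke}
F\leqslant \frac14,
\end{equation}
with equality in the extremal limit. Di Gennaro, Good and Ong \cite{DGO} extended (\ref{hooke}) to singly rotating Myers-Perry black holes in all dimensions, and related the maximum of $F$ to black hole fragmentation \cite{EM}. In his review \cite{ong}, Ong expressed doubt that the bound holds for all black holes, and suggested that other matter fields could take a black hole out of the Hookean regime. The case of several spins was also left open in \cite{DGO}.

An upper bound on $F$ is a \emph{lower} bound on the temperature, and such bounds are delicate. Matter outside the horizon redshifts the Hawking radiation, which is why the classic result of Visser \cite{visser} for spherical black holes is an upper bound. The closest earlier work that I know of is by Khodabakhshi, L\"u and Yang \cite{KLY}. They proved that $M+2TS\geqslant\sqrt{S/\pi}$ for static, spherically symmetric black holes, assuming the null and trace energy conditions; see also \cite{LLY} for a recent thermodynamic perspective. As they pointed out, the Kerr solution violates this inequality. They conjectured two rotating versions, both containing the angular momentum $J$, and tested them on exact solutions. In another direction, there are sharp inequalities between $M$, $J$ and $A$ for axisymmetric initial data \cite{dain,CN,KSW}, and a proof of the Kerr-Newman Penrose inequality has recently been announced \cite{KNP}. These inequalities do not address how cold a black hole of given mass and area can be.

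In this work I will answer that question for a large class of rotating black holes, most of which are not known in closed form: \emph{none of them is colder than the Kerr black hole with the same mass and entropy}. The Hookean law is a corollary.

The paper is organized as follows. In Sec.~(\ref{2}) I will define $F$ for a general black hole and state the result. In Sec.~(\ref{3}) I will extract two inequalities from the Einstein equations, and in Sec.~(\ref{4}) I will construct the weights with which they should be combined. The proof is completed in Sec.~(\ref{5}). In Sec.~(\ref{6}) we shall see two ways of leaving the Hookean regime, and Sec.~(\ref{7}) discusses what remains open.

\section{The Hookean Law Without an Exact Solution}\label{2}

The spring constant $k=1/(4M)-\kappa$ makes sense for any asymptotically flat stationary black hole. The displacement needs a little thought, since $r_+$ is a coordinate value. For the Kerr solution $A=8\pi Mr_+$, so we can set $x:=A/(8\pi M)$ and define
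\begin{equation}\label{Fdef}
F:=\left(\frac{1}{4M}-\kappa\right)\frac{A}{8\pi M}.
\end{equation}
This reduces to the force of \cite{GO} for Kerr, and it involves only $M$, $S$ and $T$.

Let us now specify the black holes. We consider stationary, axisymmetric and circular spacetimes with a connected horizon, whose stress tensor has \emph{no trace in the meridional plane}, that is, in the 2-plane orthogonal to the two Killing vectors. This is the condition under which Weyl coordinates exist \cite{carter}. We take the exterior to be covered by them:
\begin{equation}\label{metric}
\d s^2=-\frac{\rho^2}{X}\,\d t^2+X(\d\phi-\omega\,\d t)^2+\frac{e^{2\alpha}}{X}\left(\d\rho^2+\d z^2\right),\qquad \rho>0 .
\end{equation}
The horizon is the segment $\rho=0$, $|z|\leqslant\sigma$, and it is extremal if $\sigma=0$. To state the boundary conditions, put $\rho=\sqrt{y^2-\sigma^2}\sin\theta$ and $z=y\cos\theta$, with $y\geqslant\sigma$. The meridional part of (\ref{metric}) becomes $e^{2\nu}[\d y^2/(y^2-\sigma^2)+\d\theta^2]$, where $e^{2\nu}=e^{2\alpha}(y^2-\sigma^2\cos^2\theta)/X$. The usual conditions are:
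\begin{itemize}
\item[(i)] $X/\sin^2\theta$ and $e^{2\nu}$ are smooth positive functions of $(y,\cos\theta)\in[\sigma,\infty)\times[-1,1]$, and $\omega$ is smooth there.
\item[(ii)] There is no conical singularity: $e^{2\nu}=X/\sin^2\theta$ at $\theta=0,\pi$.
\item[(iii)] On the horizon $y=\sigma$, the area density $e^{\nu}\sqrt{X}/\sin\theta$ is constant, and hence equal to $A/4\pi$. For $\sigma>0$ this is the zeroth law. For $\sigma=0$ it is needed in order to remove the coordinate singularity.
\item[(iv)] At infinity $\omega\to0$, while $X/\rho^2$ and $e^{2\alpha}/X$ are both $1+2M/y+o(y^{-1})$. The remainders have Euclidean gradient $o(y^{-2})$.
\end{itemize}
The surface gravity is the gradient of the lapse $\rho/\sqrt X$ at the horizon. By (iii) it equals $4\pi\sigma/A$, so that
\begin{equation}\label{sigma}
\sigma=\frac{\kappa A}{4\pi}=2TS.
\end{equation}

This class is large. Consider the theories
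\begin{equation}
\mathcal{L}=R-G_{IJ}(\varphi)\,\partial\varphi^I\cdot\partial\varphi^J-f_{AB}(\varphi)\,\mathcal{F}^A\cdot \mathcal{F}^B+g_{AB}(\varphi)\,\mathcal{F}^A\cdot{*\mathcal{F}^B},
\end{equation}
with any number of scalars and Abelian gauge fields, and with $G_{IJ}$ and $f_{AB}$ positive definite. Suppose that the fields share the symmetries of the metric. Then the scalar gradients are meridional, and each field strength has one meridional leg and one leg along the Killing vectors. The stress tensor therefore has no meridional trace, and it obeys the dominant energy condition. Examples are the bosonic sectors of ungauged supergravity and the models with scalarized charged black holes \cite{scalarized}. One may also add any smooth matter in circular motion that has no meridional stress and obeys the same energy condition.

Here is the main result.

\medskip
\noindent\textbf{Theorem.} \emph{Let a black hole of the form (\ref{metric}), with conditions (i)--(iv), solve the Einstein equations with matter obeying the dominant energy condition. Then}
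\begin{equation}\label{main}
A\leqslant 8\pi M(M+\sigma),\qquad\text{\emph{or equivalently}}\qquad T\geqslant\frac{1}{4\pi M}-\frac{M}{2S}.
\end{equation}
\emph{Equality holds if and only if the black hole is a Kerr black hole, extremal or not.}
\medskip

A Kerr black hole has $r_+=M+\sigma$, so it does saturate (\ref{main}). As a check, the Kerr-Newman and Kerr-Sen \cite{sen} solutions of charge $Q$ both have $A=8\pi M(M+\sigma)-4\pi Q^2$.

There are three immediate consequences. First, (\ref{Fdef}) and (\ref{sigma}) give $F=A/(32\pi M^2)-\sigma/(2M)$, and so\footnote{Another reasonable displacement is $x=M+\sigma$, which equals $r_+$ on the whole Kerr-Newman family. Inserting $\kappa\geqslant\sigma/[2M(M+\sigma)]$, which is (\ref{main}), leads to exactly the same bound.}
\begin{equation}\label{Fbound}
F\leqslant\frac14\left(1-\frac{2TS}{M}\right)\leqslant\frac14 .
\end{equation}
Thus the Hookean law holds throughout the class, and only the extremal Kerr black hole reaches $F=1/4$. Second, we shall see in Sec.~(\ref{3}) that $\sigma\leqslant M$, so (\ref{main}) strengthens the Penrose inequality. Third, an extremal black hole satisfies $S\leqslant2\pi M^2$, which is \emph{half} the Schwarzschild value. In this class, cooling a black hole always has to be paid for in entropy.

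\section{Frame Dragging as a Kind of Matter: Two Inequalities}\label{3}

Hereinafter $\nabla$, $\dv$, dot products and norms refer to the flat metric $\d\rho^2+\d z^2$. Define
\begin{equation}
h:=\tfrac12\ln X,\qquad \Pi:=\frac{X\nabla\omega}{2\rho},\qquad W:=\frac{8\pi e^{2\alpha}}{X}.
\end{equation}
Given a unit vector $e$ in the meridional plane, let $e_\perp$ be a unit vector orthogonal to it, and let $B:=e\otimes e-e_\perp\otimes e_\perp$. Subscripts $e$ and $\perp$ denote components along these vectors; for example $h_e=e\cdot\nabla h$. Let $\varepsilon$ be the energy density seen by the observers of zero angular momentum, and let $p_\phi$ and $p_e$ be the pressures they measure in the azimuthal direction and along $e$. The corresponding Einstein equations \cite{bardeen,carter} read
\begin{align}
W\varepsilon&=-\nabla^2\alpha-|\nabla h|^2-|\Pi|^2,\label{e1}\\
W(\varepsilon+p_\phi)&=-\frac{2}{\rho}\dv(\rho\nabla h)-4|\Pi|^2,\label{e2}\\
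Wp_e&=B(\nabla\alpha,\nabla\ln\rho)-B(\nabla h,\nabla h)+B(\Pi,\Pi).\label{e3}
\end{align}
We will not need the equation for the momentum density. This is why $J$ does not appear in (\ref{main}).

If the terms in $\Pi$ are moved to the left, frame dragging looks like static matter. Its energy density is $|\Pi|^2/W$. It has a tension equal to this density along $\nabla\omega$, and an azimuthal pressure equal to \emph{three times} this density. This suggests the two combinations
\begin{align}
\cE_1&:=-\nabla^2\alpha+\frac{1}{2\rho}\dv(\rho\nabla h)-|\nabla h|^2=\frac{W}{4}\,(3\varepsilon-p_\phi),\label{E1}\\
\cE_2&:=-\nabla^2\alpha+B(\nabla\alpha,\nabla\ln\rho)-2h_e^2=W(\varepsilon+p_e)+2\Pi_\perp^2.\label{E2}
\end{align}
The second equality in each line follows from (\ref{e1})--(\ref{e3}). The dominant energy condition gives $|p_\phi|\leqslant\varepsilon$ and $|p_e|\leqslant\varepsilon$, so
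\begin{equation}
\cE_1\geqslant0\quad\text{and}\quad \cE_2\geqslant0\quad\text{for every choice of } e.
\end{equation}
The Kerr solution saturates both inequalities if $e$ points along its own $\nabla\omega$. Note also that $\cE_1$ and $\cE_2$ are linear in $\alpha$ and concave in $h$.

We also need the Komar bound. Let $n=\ln\rho-h$ be the logarithm of the lapse. Eq.~(\ref{e2}) gives $\dv(\rho\nabla n)\geqslant0$. Hence the flux $\int_0^\pi(y^2-\sigma^2)\,\partial_yn\,\sin\theta\,\d\theta$ is nondecreasing in $y$. By (i) it equals $2\sigma$ at the horizon, and by (iv) it tends to $2M$. Therefore
\begin{equation}\label{komar}
M\geqslant\sigma.
\end{equation}

\section{Stretching the Kerr Black Hole, and the Weights That Result}\label{4}

The plan is to compare our black hole with a Kerr black hole, by integrating $\cE_1$ and $\cE_2$ against suitable weights. Proving mass bounds by integration over the meridional plane goes back to Brill \cite{brill}. Comparison with Kerr through a divergence identity or through convexity is familiar from \cite{robinson,dain,CN,KSW}. Those arguments use the angular momentum, through the twist potential of the unknown spacetime. Here we need different weights. They must turn every term linear in the deviation from Kerr into a divergence, and they must be nonnegative. We obtain them by deforming the Kerr solution along its lines of frame dragging.

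\emph{In this section only, all symbols refer to a Kerr metric} with parameters $M\geqslant a\geqslant0$, $M>0$. In Boyer-Lindquist coordinates, with $u:=a^2\cos^2\theta$,
\begin{gather}
\sigma=\sqrt{M^2-a^2},\qquad r_\pm=M\pm\sigma,\qquad\Delta=(r-r_+)(r-r_-),\qquad\Sigma=r^2+u,\nonumber\\
\cA=(r^2+a^2)\Sigma+2Mr(a^2-u),\qquad X=\frac{\cA\sin^2\theta}{\Sigma},\qquad\omega=\frac{2Mar}{\cA},\qquad\rho=\sqrt\Delta\sin\theta,
\end{gather}
and $y=r-M$. The derivatives of $\omega$ are
\begin{equation}\label{domega}
\partial_r\omega=-\frac{2Ma\cP}{\cA^2},\qquad\partial_\theta\omega=\frac{4Ma^3r\Delta\sin\theta\cos\theta}{\cA^2},\qquad M\partial_M\omega=\frac{(r^2+a^2)\Sigma}{\cA}\,\omega,
\end{equation}
where $\cP:=r^2(3r^2+a^2)+u(r^2-a^2)>0$. Define
\begin{equation}\label{V}
\cS:=\cP^2+4r^2\Delta\,u(a^2-u),\qquad K:=\frac{r_+\cA+\sigma(r^2+a^2)\Sigma}{\cP},\qquad
V:=\frac{2rK\cP}{\cS}\left(\cP\,\partial_r-2a^2r\sin\theta\cos\theta\,\partial_\theta\right).
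\end{equation}
Let $e$ be the unit vector along $V$. By (\ref{domega}), it is parallel to $\nabla\omega$. Our deformation is
\begin{equation}
\cD:=2M\sigma\,\partial_M+\mathcal{L}_V .
\end{equation}
Here $\partial_M$ is taken at fixed $(a,r,\theta)$, the coefficient $2M\sigma$ is a fixed number, and $\mathcal{L}_V$ is the Lie derivative. The weights are
\begin{equation}\label{weights}
\beta:=\cD h-\sigma,\qquad w:=2M+\cD\ln\rho,\qquad\gamma:=w-4\beta.
\end{equation}

\medskip
\noindent\textbf{Lemma 1.} \emph{The following two vector fields are divergence free:}
\begin{equation}\label{ab}
\mathbf{a}:=\nabla(\rho w)+\gamma B\nabla\rho,\qquad\mathbf{b}:=\rho\left(\nabla\beta+4\beta\nabla h+2\gamma h_e\,e\right).
\end{equation}

\noindent\emph{Proof.} The conformal structure of the meridional plane is described by the density $\mathfrak g^{ij}=\operatorname{diag}(\sqrt\Delta,1/\sqrt\Delta)$, which has unit determinant. For every value of $M$, the Kerr solution satisfies
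\begin{equation}\label{vac}
\partial_i(\mathfrak g^{ij}\partial_j\rho)=0,\qquad
\frac{X^2}{\rho}\,\mathfrak g^{ij}\partial_j\omega=\epsilon^{ij}\partial_jY,\qquad
\partial_i(\rho\,\mathfrak g^{ij}\partial_jh)=-\frac12\epsilon^{ij}\partial_i\omega\,\partial_jY.
\end{equation}
Here $\epsilon^{r\theta}=1$, and $Y=2Ma\cos\theta\,(3-\cos^2\theta+a^2\sin^4\theta/\Sigma)$ is the twist potential.

If $a=0$, then $V=2Mr\partial_r$, $\beta=M$ and $\gamma=0$, and the lemma is just the first and third equations of (\ref{vac}). So let $a>0$. From (\ref{domega}) and (\ref{V}) we get $V(\omega)=-2\omega K\cP/\cA$. Also $V(Y)=0$, since $\nabla Y$ is orthogonal to $\nabla\omega$, and $Y$ is proportional to $M$. Hence
\begin{equation}\label{scaling}
\cD\omega=-2r_+\omega,\qquad\cD Y=2\sigma Y.
\end{equation}

The operator $\cD$ commutes with gradients of scalars and with divergences of vector densities, so we may apply it to (\ref{vac}). The middle equation gives
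\begin{equation}
(\cD\mathfrak g^{ij})\,\partial_j\omega=(2\sigma+2r_+-4\cD h+\cD\ln\rho)\,\mathfrak g^{ij}\partial_j\omega=\gamma\,\mathfrak g^{ij}\partial_j\omega.
\end{equation}
Since $\det\mathfrak g=1$, the symmetric tensor $\cD\mathfrak g$ is trace free. It has the eigenvector $e$ with eigenvalue $\gamma$, so $\cD\mathfrak g=\gamma B$. The first equation of (\ref{vac}) now gives $\dv(\nabla\cD\rho+\gamma B\nabla\rho)=0$. As $\rho w=2M\rho+\cD\rho$ and $\nabla^2\rho=0$, this says that $\dv\mathbf a=0$.

By (\ref{scaling}), $\cD$ multiplies the right side of the third equation by $2\sigma-2r_+=-2M$. Therefore
\begin{equation}
\dv\left(\cD\rho\,\nabla h+\rho\gamma B\nabla h+\rho\nabla\beta\right)=-2M\dv(\rho\nabla h).
\end{equation}
Since $w\nabla h+\gamma B\nabla h=4\beta\nabla h+2\gamma h_e\,e$, this says that $\dv\mathbf b=0$. \hfill$\square$

\medskip
Nothing in this construction guarantees that the weights have the right sign. Remarkably, they do, for every value of the spin.

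\medskip
\noindent\textbf{Lemma 2.} \emph{For $r>r_+$ we have $\beta>0$ and $\gamma\geqslant0$. The functions $\beta$ and $(r-r_-)\gamma$ are smooth in $(r,\cos\theta)$ up to the horizon. As $r\to\infty$, we have $\beta\to(2M+\sigma)/3$, while $\gamma$, $r\partial_r\beta$ and $r\partial_r\gamma$ tend to zero, uniformly in $\theta$.}

\medskip
\noindent\emph{Proof.} We may assume that $a>0$. We first make the weights explicit. Write $X=2Mar\sin^2\theta/(\omega\Sigma)$ and use (\ref{scaling}). This gives $\beta=r_++\frac12V\big(\ln(r\sin^2\theta/\Sigma)\big)$. Next,
\begin{equation}
\left(\cP\,\partial_r-2a^2r\sin\theta\cos\theta\,\partial_\theta\right)\ln\frac{r\sin^2\theta}{\Sigma}
=-\frac{\cP(r^2-u)+4r^2u(r^2+a^2)}{r\Sigma}=-\frac{\cP-2u(r^2-a^2)}{r}.
\end{equation}
We thus obtain
\begin{equation}\label{beta}
\beta=r_+-\frac{K\cP}{\cS}\left[\cP-2u(r^2-a^2)\right],\qquad
\cD\ln\rho=\frac{2r}{\Delta}\left[\frac{K(r-M)\cP^2}{\cS}-M\sigma\right]-\frac{4r^2uK\cP}{\cS}.
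\end{equation}
Put $\lambda:=M+2\sigma=(3r_+-r_-)/2$ and $K=\lambda/3+j$. Then (\ref{V}) gives
\begin{equation}\label{j}
3j\cP=2\lambda\left(r^2a^2+r^2u+2a^2u\right)+6Mr_+r\,(a^2-u),\qquad M-K=\tfrac23r_--j.
\end{equation}
Now substitute (\ref{beta}) into $\gamma=2M+\cD\ln\rho-4\beta$, and use $K(r-M)-M\sigma=K(r-r_+)-\sigma(M-K)$. The result is $\gamma=2\cP^2(\Gamma_1+\Gamma_2)/\cS$, where
\begin{equation}\label{Gammas}
\Gamma_1=\frac{Kr_-}{r-r_-}-\frac{r\sigma(M-K)}{\Delta},\qquad
\Gamma_2=3j-\frac{2Ku(3r^2-2a^2)}{\cP}-\frac{4r^2u(a^2-u)(\lambda\Delta+M\sigma r)}{\cP^2}.
\end{equation}
These are rational functions, and $j=O(r^{-2})$, so the claims about $r\to\infty$ follow.

For the signs, all expressions are homogeneous, so we choose units in which $r=1$ at the point in question. Then $0<r_-\leqslant r_+\leqslant1$, $a^2=r_+r_-$, $r_+\leqslant\lambda\leqslant3/2$ and $3\leqslant\cP\leqslant4$.

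\emph{Step 1: bounds on $j$.} We claim that
\begin{equation}\label{jbound}
\tfrac23r_-r_+^3\leqslant j\leqslant\tfrac23r_-r_+^2.
\end{equation}
Both $j\cP$ and $\cP$ are affine in $u$, so it suffices to check $u=0$ and $u=a^2$. Write $j=\frac23r_-r_+^2\,\iota$ and $b=r_-/r_+\leqslant1$. We need $r_+\leqslant\iota\leqslant1$. For $u=0$, Eq.~(\ref{j}) gives $\iota=[3-b+3r_+(1+b)]/[2(3+br_+^2)]$, so
\begin{equation}
1-\iota=\frac{(1-r_+)(3+b-2br_+)}{2(3+br_+^2)}\geqslant0,\qquad
\iota-r_+=\frac{(1-r_+)(3-b+2br_++2br_+^2)}{2(3+br_+^2)}\geqslant0.
\end{equation}
For $u=a^2$ it gives $\iota=(3-b)/(3-br_+^2)$, so
\begin{equation}
1-\iota=\frac{b(1-r_+^2)}{3-br_+^2}\geqslant0,\qquad
\iota-r_+=\frac{(1-r_+)(3-b-br_+-br_+^2)}{3-br_+^2}\geqslant0.
\end{equation}
This proves (\ref{jbound}). In particular, $K=M$ on the horizon and $K<M$ outside it. Hence $(M-K)/(r-r_+)$ is smooth, which gives the smoothness claim. Since $0<\cP-2u(r^2-a^2)\leqslant\cP$ and $\cS\geqslant\cP^2$, Eq.~(\ref{beta}) also gives
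\begin{equation}
\beta\geqslant r_+-K>\sigma\geqslant0\qquad\text{for } r>r_+.
\end{equation}

\emph{Step 2: a bound on $\Gamma_1$.} By (\ref{jbound}) we have $M-K\leqslant\frac23r_-(1-r_+^3)$, and $K\geqslant\lambda/3\geqslant\sigma$. Since $\Delta=(1-r_+)(1-r_-)$,
\begin{equation}
\Gamma_1\geqslant\frac{r_-\sigma}{3(1-r_-)}\left(1-2r_+-2r_+^2\right)\geqslant-\frac{r_-\sigma r_+^2}{1-r_-}\geqslant-\frac{a^2r_+^2}{2}.
\end{equation}
The second inequality is $(1-r_+)^2\geqslant0$. The third uses $2\sigma=r_+-r_-\leqslant r_+(1-r_-)$.

\emph{Step 3: a bound on $\Gamma_2$.} Inserting (\ref{j}) and $K=\lambda/3+j$ into (\ref{Gammas}), we find
\begin{equation}
\cP\,\Gamma_2=2\lambda a^2+u\left[\frac{16}{3}\lambda a^2-2j(3-2a^2)\right]+(a^2-u)\left[6Mr_+-\frac{4u(\lambda\Delta+M\sigma)}{\cP}\right].
\end{equation}
The first bracket is nonnegative, because $6j\leqslant4a^2r_+\leqslant4\lambda a^2$. So is the second, because $u\leqslant a^2\leqslant Mr_+$, $\lambda\Delta+M\sigma\leqslant2$ and $\cP\geqslant3$. Hence $\Gamma_2\geqslant2\lambda a^2/\cP\geqslant a^2r_+/2$.

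Adding Steps 2 and 3 gives $\Gamma_1+\Gamma_2\geqslant a^2r_+(1-r_+)/2\geqslant0$. \hfill$\square$

\section{A Mass Formula and the Proof of the Bound}\label{5}

We now return to the black hole of the Theorem. If $A<16\pi\sigma^2$, then (\ref{komar}) already gives (\ref{main}) with strict inequality. Otherwise there is a unique $M_0\geqslant\sigma$ with
\begin{equation}\label{M0}
A=8\pi M_0(M_0+\sigma).
\end{equation}
The Kerr black hole with mass $M_0$ and $a=\sqrt{M_0^2-\sigma^2}$ has the same $A$ and $\sigma$ as ours, and so the same entropy and temperature. We have to show that $M\geqslant M_0$.

Identify the two exteriors by their coordinates $(\rho,z)$. Let $h_0$, $\alpha_0$ and $\Pi_0$ be the Kerr functions, and take $e$, $\beta$, $\gamma$, $w$, $\mathbf a$ and $\mathbf b$ from Sec.~(\ref{4}) for this Kerr metric. Put
\begin{equation}
\eta:=h-h_0,\qquad\xi:=\alpha-\alpha_0.
\end{equation}
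By (i) these are smooth up to the axis and the horizon. Conditions (ii)--(iv) give
\begin{equation}\label{bc}
\xi=2\eta\ \text{ on the axis},\qquad\xi=0\ \text{ on the horizon},\qquad
\eta=\frac{M-M_0}{y}+o(y^{-1}),\qquad\xi=\frac{2(M-M_0)}{y}+o(y^{-1}),
\end{equation}
and the last two expansions may be differentiated once.

Both $\cE_1$ and $\cE_2$ vanish for Kerr. Subtracting their Kerr values from (\ref{E1}) and (\ref{E2}), we find, without any approximation,
\begin{align}
\cE_1+|\nabla\eta|^2&=-\nabla^2\xi+\frac{1}{2\rho}\dv(\rho\nabla\eta)-2\nabla h_0\cdot\nabla\eta,\\
\cE_2+2\eta_e^2&=-\nabla^2\xi+B(\nabla\xi,\nabla\ln\rho)-4(h_0)_e\,\eta_e.
\end{align}
Multiply the first line by $4\rho\beta$ and the second by $\rho\gamma$, and add. The right side becomes
\begin{equation}
\dv(-\rho w\nabla\xi+2\rho\beta\nabla\eta)+\mathbf a\cdot\nabla\xi-2\,\mathbf b\cdot\nabla\eta .
\end{equation}
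By Lemma 1 this is $\dv\mathbf J$, where
\begin{equation}
\mathbf J:=-\rho w\nabla\xi+2\rho\beta\nabla\eta+\xi\,\mathbf a-2\eta\,\mathbf b.
\end{equation}

It remains to compute the flux of $\mathbf J$. Fluxes in two dimensions are conformally invariant, so we may use the conformal frame $(D\partial_y,\partial_\theta)$, where $D:=\sqrt{y^2-\sigma^2}$ and $\rho=D\sin\theta$. We label its components $1$ and $2$. In this frame $e$ is proportional to $(\cP,-2a^2rD\sin\theta\cos\theta)$, so $(h_0)_e=O(D)$ near the horizon, uniformly in $\theta$.

\emph{The axis.} Here $\rho\to0$ and $e_2\to0$. Therefore $\mathbf a_2\to(w-\gamma)\partial_\theta\rho=4\beta\,\partial_\theta\rho$. Since $h_0-\ln\sin\theta$ is smooth, also $\mathbf b_2\to4\beta\,\partial_\theta\rho$. Thus $\mathbf J_2\to4\beta(\xi-2\eta)\,\partial_\theta\rho$, which vanishes by (\ref{bc}).

\emph{The horizon.} By Lemma 2, $\gamma$ is smooth if $\sigma>0$, and $y\gamma$ is smooth if $\sigma=0$. In both cases $\rho w$, $\rho\gamma$ and $\mathbf a_1$ stay bounded as $D\to0$. The first two terms of $\mathbf J_1$ contain the derivative $D\partial_y$, so they tend to zero. The third tends to zero because $\xi$ does. The fourth tends to zero because $\mathbf b_1=O(D)$.

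\emph{Infinity.} Let $\beta_\infty=(2M_0+\sigma)/3$. By Lemma 2 and (\ref{bc}), the four terms of $\mathbf J_1$ tend to $8$, $-2$, $8$ and $-8$ times $\beta_\infty(M-M_0)\sin\theta$. The total flux is therefore $12\beta_\infty(M-M_0)$.

We have arrived at the mass formula
\begin{equation}\label{massformula}
4(2M_0+\sigma)(M-M_0)=\int_{\rho>0}\Big[4\beta\left(\cE_1+|\nabla\eta|^2\right)+\gamma\left(\cE_2+2\eta_e^2\right)\Big]\rho\,\d\rho\,\d z .
\end{equation}
Every term on the right is nonnegative, by Sec.~(\ref{3}) and Lemma 2. Hence $M\geqslant M_0$, and (\ref{M0}) gives (\ref{main}).

Finally, suppose that equality holds, so that $M=M_0$. Since $\beta>0$, we have $\nabla\eta=0$ and $\cE_1=0$. The first condition gives $\eta=0$, by (\ref{bc}). The second gives $3\varepsilon=p_\phi\leqslant\varepsilon$, so $\varepsilon=0$, and the dominant energy condition forces the whole stress tensor to vanish. Now $\cE_1=0$ reduces to $\nabla^2\xi=0$. As $\xi$ vanishes on the axis, on the horizon and at infinity, $\xi=0$. Eq.~(\ref{e3}) then says that $B(\Pi,\Pi)=B(\Pi_0,\Pi_0)$ for \emph{every} direction $e$, so $\Pi=\pm\Pi_0$ at each point. For $a>0$ the field $\Pi_0$ has no zeros in $\rho>0$, so the sign is constant, while for $a=0$ we get $\Pi=0$. Since $\omega\to0$ at infinity, the metric is that of Kerr, up to the sense of rotation. This completes the proof of the Theorem. \hfill$\square$

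\medskip
Formula (\ref{massformula}) says more than the inequality. It expresses the excess of mass over the Kerr black hole with the same $S$ and $T$ as a sum of nonnegative contributions, from the matter and from the distortion of the geometry. Note also that the inequality itself used only the null energy condition and $p_\phi\leqslant3\varepsilon$.

\section{Beyond the Hookean Regime: Stiff Matter and More Than One Spin}\label{6}

It is instructive to see how $F\leqslant1/4$ can fail. One way is to use matter with very large pressure. Consider the static spherical metric with $-g_{tt}=g^{rr}=1-2m(r)/r$, where
\begin{equation}
m(r)=\frac R2\left[1+\frac{1-(R/r)^{\ell}}{\ell}\right],\qquad\ell\geqslant1.
\end{equation}
The function $m$ is strictly concave, with $m(R)=R/2$ and $m'(R)=1/2$. Hence $r=R$ is the outermost horizon, and it is extremal. The matter has $\varepsilon=m'/(4\pi r^2)>0$, radial pressure $-\varepsilon$ and tangential pressure $(\ell+1)\varepsilon/2$, so the weak and strong energy conditions hold. Since $M=R(\ell+1)/(2\ell)$,
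\begin{equation}
F=\frac{\ell^2}{2(\ell+1)^2}.
\end{equation}
For $\ell=1$ this is the extremal Reissner-Nordstr\"om black hole, with $F=1/8$. For $\ell=3$ we already have $F=9/32>1/4$, and $F\to1/2$ as $\ell\to\infty$. When $\ell>1$, the matter violates the dominant energy condition and has a meridional trace. So the doubt expressed in \cite{ong} is justified in general, and positivity of energy is not enough for the Hookean law.

Another way is to go to $d\geqslant5$ dimensions and use more than one spin. Consider a Myers-Perry black hole \cite{MP} with mass parameter $\mu$ and rotation parameters $a_1,\dots,a_N$, where $N\leqslant\lfloor(d-1)/2\rfloor$ and any remaining rotation parameters vanish. Put $n=d-3$ and $s_i=a_i^2/(r_+^2+a_i^2)$. The horizon equation and the surface gravity are
\begin{equation}
r_+^n=\mu\prod_{i=1}^N(1-s_i),\qquad\kappa r_+=\frac n2-\sum_{i=1}^Ns_i\geqslant0.
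\end{equation}
The static black hole of equal mass has surface gravity $n/(2\mu^{1/n})$. With the definition of \cite{DGO}, the Hookean force is therefore
\begin{equation}
F=\left(\frac{n}{2\mu^{1/n}}-\kappa\right)r_+=\frac n2\prod_{i=1}^N(1-s_i)^{1/n}-\frac n2+\sum_{i=1}^Ns_i.
\end{equation}
At fixed $\sum_i s_i=Ns$, the inequality of arithmetic and geometric means shows that $F$ is largest for equal spins. It then equals
\begin{equation}
\Phi(s)=\frac n2(1-s)^{N/n}-\frac n2+Ns,\qquad s\leqslant\frac{n}{2N}.
\end{equation}
This function is concave because $N\leqslant n$, and its derivative vanishes when $(1-s)^{1-N/n}=1/2$. The exact maximum is thus
\begin{equation}\label{MPmax}
F_{\max}(d,N)=\Phi(s_*),\qquad s_*=\min\left\{\frac{n}{2N},\;1-2^{-n/(n-N)}\right\}.
\end{equation}
The second entry is omitted when $N=n$, which happens only for $d=5$ with two spins.

For one spin, (\ref{MPmax}) gives $F_{\max}=(n-1)2^{-n/(n-1)}+1-n/2$. This equals $1/4$ for $d=5$ and $(\sqrt2-1)/2$ for $d=6$, and it tends to $(1-\ln2)/2$ as $d\to\infty$. These agree with the values $1/4$, $0.21$ and $0.1534$ reported in \cite{DGO}. For any $N$, the value $s=1/2$ is allowed, and $2^{-N/n}\geqslant1-(N/n)\ln2$ gives
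\begin{equation}
F_{\max}(d,N)\geqslant\Phi(1/2)\geqslant\frac N2\,(1-\ln2).
\end{equation}
For $N\geqslant2$ this exceeds $0.3$. In every dimension $d\geqslant5$, then, a second spin is enough to break the bound $1/4$, even in vacuum. Moreover, no bound holds uniformly in the number of spins.

\section{Outlook: Which Black Holes Are Hookean?}\label{7}

In this work I have shown that the Hookean law in four dimensions does not depend on the explicit form of the Kerr metric. It follows from the Einstein equations and the dominant energy condition for all black holes of the form (\ref{metric}), and it is a consequence of the sharper statement that Kerr is the coldest of them at given mass and entropy. Gauge fields and scalars without a potential cannot take a black hole out of the Hookean regime, however strongly they are coupled to each other.

The proof does have a real limitation, namely the assumption that the meridional stress is trace free. This excludes perfect fluids with pressure, scalar potentials and non-Abelian fields. For such matter $\rho$ is no longer harmonic, and the analogue of (\ref{massformula}) acquires a cross term between the deviations of $\alpha$ and $\rho$, whose sign I have not been able to control. The example of Sec.~(\ref{6}) with $\ell=3$ satisfies both the null energy condition and $p_\phi\leqslant3\varepsilon$, so a general proof would have to use more than these two conditions. I expect (\ref{main}) to hold for all stationary black holes in four dimensions that obey the dominant energy condition, but this remains a conjecture.

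It would also be interesting to know whether the higher-dimensional maxima (\ref{MPmax}), taken with the largest possible number of spins, are universal in a similar sense. Lastly, the Penrose inequality was motivated by cosmic censorship. Does its strengthened form (\ref{main}) have a dynamical counterpart, which would limit how much entropy a black hole can keep as it is driven toward extremality?

\end{document}
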